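\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\let\epsilon\varepsilon
\let\phi\varphi
\def\X{\mathcal X}
\def\F{\mathcal F}
\def\C{\mathcal C}
\def\PP{\mathcal P}
\def\N{\mathbb N}
\def\E{{\bf E}}
\def\I{{\bf 1}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{The optimal regret of Bayesian mixture predictors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A sequence is drawn from an unknown member of an arbitrary set $\C$ of process distributions and has to be forecast under log loss. Ryabko showed that every predictor is matched on $\C$, in asymptotic average loss, by a mixture of countably many measures from $\C$. He later bounded the cumulative regret of such a mixture by $8\log n+O(\log\log n)$, and asked whether the logarithmic term is necessary and whether the alphabet has to be finite. We answer both questions in the negative. For any measurable alphabet and any non-negative $\theta(n)\to\infty$, some countable mixture has regret at most $1+\theta(n)$ nats, for all $n$ and all measures in $\C$. Neither the constant $1$ nor the condition $\theta(n)\to\infty$ can be improved. The regret on the realized sequence is bounded as well, with exponential tails and uniformly in time. For finite alphabets we also prove the minimax theorem for asymptotic average loss whenever $\C$ is analytic, and show that it can fail for other sets.
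\end{abstract}

\section{Introduction}

Observations $x_1,x_2,\dots$ from an alphabet $\X$ arrive one at a time, and before each of them a forecaster announces a probability distribution for it. The law $\mu$ of the whole sequence is unknown, except that it lies in a given set $\C$. Nothing is assumed about this set, or about the dependence between the observations. The quality of a predictor $\rho$ after $n$ steps is measured by its expected cumulative Kullback--Leibler (KL) loss $d_n(\mu,\rho)$.

A Bayesian forecaster puts a prior on $\C$ and predicts with the resulting mixture $\nu$. We ask how much can be lost by this restriction. That is, given any predictor $\rho$, how small can a suitable prior make the regret $d_n(\mu,\nu)-d_n(\mu,\rho)$, for all $\mu\in\C$ and all $n$ at once?

For finite $\X$, the main theorem of \cite{R17} says that a countable mixture can be as good as $\rho$ in terms of $\limsup_n d_n/n$. The best finite-time bound we know of is $8\log n+O(\log\log n)$, with constants that depend on $|\X|$ \cite{R19}, \cite[Theorem~4.1]{R20}. The same works show that the regret cannot always be bounded by a constant. The gap between these bounds and the case of infinite alphabets are left open in \cite{R19}.

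{\bf The main result} of this paper settles both. For every measurable alphabet, all $\C$ and $\rho$, and every non-negative function $\theta(n)\to\infty$, however slow, there is a countable mixture $\nu$ of measures from $\C$ such that
$$
 d_n(\mu,\nu)\le d_n(\mu,\rho)+1+\theta(n)\qquad\text{for all }\mu\in\C,\ n\in\N.
$$
If $\C$ is compact and non-discrete priors are allowed, the term $\theta(n)$ disappears. The constant, one nat, is the best possible, already for finite sets of binary processes. The bound is derived from a stronger one, on exponential moments of the realized regret at arbitrary stopping times, whose constant is also sharp.

The theorem of \cite{R17} also provides half of a minimax theorem: the forecaster has a minimax strategy. Whether the game has a value, and whether there is a least favourable prior, are asked there. Our {\bf second result} is that, for finite $\X$, the value exists for every analytic (in particular, every Borel) set $\C$, but not for every set. A least favourable prior may fail to exist even when $\C$ is compact.

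\medskip\noindent{\bf Related work.}
The closest results are those of \cite{R17,R19,R20} described above, and of \cite{R10}, which treats the case of vanishing average loss. For a single horizon the problem is one of information projection. For finite $\X$, Csisz\'ar's Pythagorean inequality \cite{Csiszar} gives a measure in the closed convex hull of $\C$ whose regret at that horizon is at most $0$. Reverse projections \cite{Li,LGH,LRR} control the expected likelihood ratio in place of its logarithm. In particular, \cite{LRR} constructs them, along with their R\'enyi analogues, without assumptions on the model. These projections depend on the horizon and need not be mixtures. Two steps of our proof borrow from this theory, as indicated below. The minimax theorem extends a duality between packing dimensions of sets and of measures \cite{Tricot,Cutler,JP}, which corresponds to sets of deterministic sequences.

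\section{Preliminaries}\label{s:pre}

Let $\X$ be a measurable space, and let $\PP$ be the set of probability measures on $\X^\infty$ with the product sigma-field. Data sources and predictors are both elements of $\PP$, and $\C\subset\PP$ is non-empty. The sigma-field generated by $x_{1..n}=(x_1,\dots,x_n)$ is denoted by $\F_n$. Stopping times refer to $(\F_n)$ and take values in $\N\cup\{\infty\}$, where $\N=\{1,2,\dots\}$. Logarithms are natural.

The loss $d_n(\mu,\rho)\in[0,\infty]$ is the KL divergence between the restrictions of $\mu$ and $\rho$ to $\F_n$. For finite $\X$,
$$
 d_n(\mu,\rho)=\sum_{x_{1..n}\in\X^n}\mu(x_{1..n})\log\frac{\mu(x_{1..n})}{\rho(x_{1..n})}.
$$
We shall often use the standard fact that, for $c>0$,
\begin{equation}\label{eq:dom}
 \nu\ge c\rho\quad\text{implies}\quad d_n(\mu,\nu)\le d_n(\mu,\rho)-\log c .
\end{equation}

\begin{definition}
A \emph{mixture} over $\C$ is a measure $\sum_{k\in\N}w_k\mu_k$ with $\mu_k\in\C$, $w_k\ge0$ and $\sum_kw_k=1$. The asymptotic average loss and the minimax loss are
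$$
 D(\mu,\rho):=\limsup_{n\to\infty}\frac1n d_n(\mu,\rho),\qquad
 V_\C:=\inf_{\rho\in\PP}\sup_{\mu\in\C}D(\mu,\rho).
$$
\end{definition}

Fix a predictor $\rho$ to compete with. For $\mu\in\PP$, let $z_n^\mu$ be the density, with respect to $\rho|_{\F_n}$, of the absolutely continuous part of $\mu|_{\F_n}$. The density of a mixture is the corresponding mixture of densities. Under $\rho$, the sequence $z^\mu=(z_n^\mu)_{n\in\N}$ is a non-negative supermartingale with mean at most $1$. Indeed, $A\mapsto\int_Az^\mu_{n+1}\,d\rho$ is an absolutely continuous measure on $\F_n$ bounded by $\mu$, so it is bounded by the absolutely continuous part of $\mu|_{\F_n}$.

\begin{definition}
The \emph{realized regret} of $\nu$ with respect to $\rho$ is $r_n(\nu):=-\log z_n^\nu$.
\end{definition}

For finite $\X$ this is $\log(\rho(x_{1..n})/\nu(x_{1..n}))$, the difference between the log losses that the two predictors actually suffer. It is defined $\mu$-almost surely if $\mu\ll\rho$ on $\F_n$. If this holds for every $n$, we say that $\rho$ \emph{locally dominates} $\mu$. By the chain rule for densities,
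\begin{equation}\label{eq:chain}
 d_n(\mu,\nu)=d_n(\mu,\rho)+\E_\mu r_n(\nu)\qquad\text{whenever }d_n(\mu,\rho)<\infty .
\end{equation}

\section{Main result}\label{s:main}

\begin{theorem}\label{th:main}
Let $\X$ be any measurable space, $\C\subset\PP$ any non-empty set and $\rho\in\PP$ any predictor. Let $\theta:\N\to[0,\infty)$ tend to infinity.
\begin{itemize}
\item[(i)] There is a mixture $\nu$ over $\C$ such that
$$
 d_n(\mu,\nu)\le d_n(\mu,\rho)+1+\theta(n)\qquad\text{for all }\mu\in\C,\ n\in\N.
$$
\item[(ii)] For every $s\in(0,1)$ there is a mixture $\nu$ over $\C$ such that, for every $\mu\in\C$ locally dominated by $\rho$ and every stopping time $\tau$,
$$
 \E_\mu\Big[\I_{\{\tau<\infty\}}\,e^{s(r_\tau(\nu)-\theta(\tau))}\Big]\le\frac1{1-s}.
$$
In particular, $\mu\big(\exists n:\ r_n(\nu)\ge\theta(n)+t\big)\le e^{-st}/(1-s)$ for all $t>0$.
\end{itemize}
If $s$ is small enough, depending only on $\theta$, then one mixture satisfies both (i) and (ii).
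\end{theorem}

Applying (ii) to $\theta/2$ gives a mixture with $r_n(\nu)\le\theta(n)$ from some $n$ on, almost surely under every locally dominated $\mu\in\C$. Section~\ref{s:ex} shows that the constants $1$ and $1/(1-s)$, the range $s<1$ and the condition $\theta(n)\to\infty$ are all sharp.

We first explain where the constant comes from. Think of a finite alphabet and of a game in which the opponent chooses both a measure $\mu\in\C$ and the time at which the regret is evaluated. By minimax duality, it is enough to answer each randomized choice of the opponent. We answer by using the opponent's own distribution of $\mu$ as the prior. Consider the shortest words $x$ for which $\nu(x)\le u\rho(x)$. They define disjoint cylinders, so their total $\nu$-probability is at most $u$. Since the data now has law $\nu$, the ratio $\nu/\rho$ at the evaluation time is at most $u$ with probability at most $u$. The expected regret is therefore at most $\int_0^1\log(1/u)\,du=1$, and its exponential moment is at most $\int_0^1u^{-s}du=1/(1-s)$. The number of evaluation times available to the opponent plays no role.

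This is the difference with the proofs in \cite{R10,R17,R19}. They build one mixture for each horizon and add these up with summable weights, and the weights alone contribute about $\log n$ to the bound. Here one mixture serves all horizons up to a given one. At time $n$ we thus pay for the tail sum of the weights, which may decrease as slowly as we like.

Steps 1 and 2 below make the duality argument precise, with a little room to spare. Step~3 passes from finitely many measures to all of $\C$. It yields a limit of mixtures, which actual mixtures approximate only outside sets of small $\rho$-probability. Measures in $\C$ may be concentrated on those sets, so Step~4 supplies a correction for them. Step~1 is a conditional version of the Abel--Dini estimate for a series divided by a power of its remainders. Step~3 replaces the Koml\'os-type compactness used in \cite{LRR}, and Step~4 is an approximate version, within countable mixtures, of the first-order condition for the reverse R\'enyi projection studied there.

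\begin{proof}
Throughout, $\E$ stands for $\E_\rho$, and we use the conventions $0^{-s}=\infty$ and $0\cdot\infty=0$. Fix $s\in(0,1)$ and an integer $L\ge1$ such that $\theta(n)\ge1$ for all $n\ge L$. We shall construct a mixture $\nu$ such that
\begin{equation}\label{eq:goal}
 \sum_{n\in\N}e^{-s\theta(n)}\,\E\big[\I_{\{\tau=n\}}z_n^\mu(z_n^\nu)^{-s}\big]\le\frac{e^{-s/(2L)}}{1-s}
\end{equation}
for all $\mu\in\C$ and all stopping times $\tau$. Put $c_n:=1$ for $n<L$ and $c_n:=e^{-s}$ for $n\ge L$. For a non-negative adapted sequence $Z=(Z_n)$, define
$$
 J_{\mu,\tau}(Z):=\sum_{n\in\N}c_n\,\E\big[\I_{\{\tau=n\}}z_n^\mu Z_n^{-s}\big],
 \qquad\text{and let}\quad \kappa:=\frac{e^{-s/L}}{1-s}.
$$

\medskip\noindent{\em Step 1: an inequality for adapted sequences.}
Let $\alpha_1,\dots,\alpha_N$ be non-negative and adapted, let $A_n:=\E[\alpha_n+\dots+\alpha_N\mid\F_n]$ and $A_{N+1}:=0$, and suppose $\E A_1\le1$. We claim that
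\begin{equation}\label{eq:dini}
 \sum_{n=1}^Nc_n\,\E[\alpha_nA_n^{-s}]\le\kappa .
\end{equation}
Set $g_n:=e^{-1/(L-n+1)}$ for $n\le L$ and $g_n:=e^{-1}$ for $n>L$. We first check that, for real numbers $0\le a\le A$,
\begin{equation}\label{eq:point}
 (1-s)c_n\,aA^{-s}+g_{n+1}^s(A-a)^{1-s}\le g_n^sA^{1-s}.
\end{equation}
The case $A=0$ is trivial, so by homogeneity let $A=1$. For $g>0$, the weighted arithmetic--geometric mean inequality gives $g^s(1-a)^{1-s}\le sg+(1-s)(1-a)$, whence
$$
 (1-s)a+g^s(1-a)^{1-s}\le1-s(1-g)\le e^{-s(1-g)}.
$$
If $n\ge L$, take $g=1$ and multiply by $e^{-s}$. If $n<L$, take $g=g_{n+1}=e^{-1/k}$ with $k=L-n$. Then $1-g\ge1/(k+1)$, so $e^{-s(1-g)}\le g_n^s$. This proves \eqref{eq:point}.

Since $A_n-\alpha_n=\E[A_{n+1}\mid\F_n]$, Jensen's inequality gives $\E(A_n-\alpha_n)^{1-s}\ge\E A_{n+1}^{1-s}$. Hence, by \eqref{eq:point},
$$
 (1-s)c_n\,\E[\alpha_nA_n^{-s}]\le g_n^s\,\E A_n^{1-s}-g_{n+1}^s\,\E A_{n+1}^{1-s}.
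$$
The right-hand sides add up to $g_1^s\,\E A_1^{1-s}\le e^{-s/L}$, which proves \eqref{eq:dini}.

\medskip\noindent{\em Step 2: finitely many constraints.}
Say that a stopping time has \emph{finite range} if its values lie in $\{1,\dots,N\}\cup\{\infty\}$ for some $N$. Let $\mu_1,\dots,\mu_m\in\C$, not necessarily distinct, and let $\tau_1,\dots,\tau_m$ have finite range, with a common $N$. We claim that some mixture $\nu$ satisfies $J_{\mu_i,\tau_i}(z^\nu)\le\kappa$ for all $i$.

For a probability vector $p=(p_1,\dots,p_m)$ write $\nu_p:=\sum_ip_i\mu_i$, and let
$\alpha_n:=\sum_ip_i\I_{\{\tau_i=n\}}z_n^{\mu_i}$.
Optional stopping for the supermartingales $z^{\mu_i}$ gives, for $n\le N$,
$$
 A_n\le\sum_ip_i\I_{\{\tau_i\ge n\}}\,\E\big[z^{\mu_i}_{\tau_i\wedge N}\mid\F_n\big]\le\sum_ip_iz_n^{\mu_i}=z_n^{\nu_p}.
$$
In particular $\E A_1\le1$, and \eqref{eq:dini} yields
\begin{equation}\label{eq:diag}
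 \sum_ip_iJ_{\mu_i,\tau_i}(z^{\nu_p})=\sum_{n=1}^Nc_n\,\E\big[\alpha_n(z_n^{\nu_p})^{-s}\big]\le\kappa .
\end{equation}
For $\delta>0$ consider the function $(p,w)\mapsto\sum_ip_iJ_{\mu_i,\tau_i}(z^{\nu_w}+\delta)$ of two probability vectors. It is finite, continuous, linear in $p$ and convex in $w$. By \eqref{eq:diag} it is at most $\kappa$ when $w=p$. The minimax theorem \cite{Sion} therefore gives a vector $w$ with $\max_iJ_{\mu_i,\tau_i}(z^{\nu_w}+\delta)\le\kappa$. Let $\delta\to0$ along a sequence on which these vectors converge. By Fatou's lemma the limit vector defines the required mixture.

\medskip\noindent{\em Step 3: all constraints, for a limit of mixtures.}
We claim that there are a finite-valued non-negative adapted sequence $Z$ and mixtures $\nu_1,\nu_2,\dots$ such that
\begin{align}
 &J_{\mu,\tau}(Z)\le\kappa &&\text{for all $\mu\in\C$ and all stopping times $\tau$},\label{eq:Z1}\\
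 &\liminf_{k\to\infty}z_n^{\nu_k}\ge Z_n &&\text{$\rho$-a.s., for all $n$}.\label{eq:Z2}
\end{align}
Consider the Hilbert space of adapted sequences $Y$ with $\|Y\|^2:=\sum_n2^{-n}\E Y_n^2<\infty$. Let $K_0$ be the set of those $Y$ for which there is a mixture $\nu$ with $0\le Y_n\le\sqrt{z_n^\nu}$ for all $n$. This set lies in the unit ball, and it is convex because the square root is concave. Its norm closure $K$ is thus weakly compact.

For $\mu\in\C$ and $\tau$ of finite range, let $K_{\mu,\tau}:=\{Y\in K:J_{\mu,\tau}(Y^2)\le\kappa\}$. This set is convex, since $y\mapsto y^{-2s}$ is convex. It is norm closed by Fatou's lemma, since a norm convergent sequence has a subsequence that converges $\rho$-a.s.\ in every coordinate. So it is weakly closed. By Step~2, any finitely many of the sets $K_{\mu,\tau}$ have a common point, of the form $\sqrt{z^\nu}$. Hence all of them have a common point $Y$. Put $Z:=Y^2$.

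Then \eqref{eq:Z1} holds for stopping times of finite range. For a general $\tau$, replace its values above $N$ by $\infty$ and let $N\to\infty$. To obtain \eqref{eq:Z2}, take elements of $K_0$ that converge to $Y$ almost surely in every coordinate, and let $\nu_k$ be the mixtures associated with them.

\medskip\noindent{\em Step 4: a mixture for a set of small probability.}
We claim that for all $n\in\N$, $B\in\F_n$ and $\eta>0$ there is a mixture $\pi$ such that
\begin{equation}\label{eq:patch}
 \E\big[\I_Bz_n^\mu(z_n^\pi)^{-s}\big]\le\rho(B)^s+\eta\qquad\text{for all }\mu\in\C.
\end{equation}
We use Ekeland's variational principle \cite{Ekeland}: if $G$ is continuous and bounded above on a complete metric space and $\epsilon>0$, then there is a point $w$ such that $G(w')\le G(w)+\epsilon\operatorname{dist}(w,w')$ for all $w'$.

The countably supported probability vectors $w$ on $\C$ form a complete metric space under the $\ell^1$ distance. Let $\pi_w:=\sum_\mu w(\mu)\mu$ and $G(w):=\E[\I_B(z_n^{\pi_w})^{1-s}]$. H\"older's inequality gives $G(w)\le\rho(B)^s$. From $|a^{1-s}-b^{1-s}|\le|a-b|^{1-s}$ and Jensen's inequality we get $|G(w)-G(w')|\le\|w-w'\|_1^{1-s}$. Let $w$ be the point given by the principle for $\epsilon=(1-s)\eta/2$, and put $\pi:=\pi_w$.

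Given $\mu\in\C$ and $t\in(0,1]$, let $w'$ be $(1-t)w$ plus mass $t$ at $\mu$. Then $\|w-w'\|_1\le2t$, so
$$
 \E\left[\I_B\,\frac{((1-t)z_n^\pi+tz_n^\mu)^{1-s}-(z_n^\pi)^{1-s}}{t}\right]\le(1-s)\eta .
$$
The quotient is integrable at $t=1$. By concavity it increases as $t\downarrow0$, and its limit is
$(1-s)\big(z_n^\mu(z_n^\pi)^{-s}-(z_n^\pi)^{1-s}\big)$. With our conventions this is true also where $z_n^\pi=0$. By monotone convergence the left-hand side of \eqref{eq:patch} is at most $G(w)+\eta$, which proves the claim.

\medskip\noindent{\em Step 5: the predictor.}
Let $\theta'(n):=\theta(n)-\I_{\{n\ge L\}}$. This function is non-negative and tends to infinity, and $e^{-s\theta(n)}=c_ne^{-s\theta'(n)}$. Put $Q_1:=1$ and $Q_n:=\sup_{m\ge n}e^{-\theta'(m)}$ for $n\ge2$. The weights $v_N:=Q_N-Q_{N+1}$ are non-negative, sum to $1$, and satisfy
\begin{equation}\label{eq:tail}
 \sum_{N\ge n}v_N\ge e^{-\theta'(n)}\qquad\text{for all }n.
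\end{equation}
Let $\lambda:=e^{-1/(8L)}$, so that $\lambda^{-2s}\kappa=e^{-3s/(4L)}/(1-s)$. Choose numbers $\eta_n>0$ so small that
\begin{equation}\label{eq:eta}
 \lambda^{-2s}\kappa+\sum_{n\in\N}2\eta_n\Big(\frac{2^n}{1-\lambda}\Big)^s\le\frac{e^{-s/(2L)}}{1-s}.
\end{equation}
By \eqref{eq:Z2}, for each $n$ we have $\rho(z_n^{\nu_k}<\lambda Z_n)\to0$ as $k\to\infty$. So for each $N$ there is a mixture $\sigma_N$ with
$$
 \rho(z_n^{\sigma_N}<\lambda Z_n)\le2^{-N}\eta_n^{1/s}\qquad\text{for }n=1,\dots,N.
$$
The set $B_n:=\bigcup_{N\ge n}\{z_n^{\sigma_N}<\lambda Z_n\}$ belongs to $\F_n$ and satisfies $\rho(B_n)^s\le\eta_n$. Let $\pi_n$ be the mixture that Step~4 gives for $B_n$ and $\eta_n$. Define
$$
 \nu:=\lambda\sum_{N\in\N}v_N\sigma_N+(1-\lambda)\sum_{n\in\N}2^{-n}\pi_n ,
$$
which is again a mixture over $\C$. Outside $B_n$ we have $z_n^\nu\ge\lambda^2e^{-\theta'(n)}Z_n$ by \eqref{eq:tail}. On $B_n$ we use $z_n^\nu\ge(1-\lambda)2^{-n}z_n^{\pi_n}$. Consequently,
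$$
 e^{-s\theta(n)}(z_n^\nu)^{-s}\le\lambda^{-2s}c_nZ_n^{-s}+\Big(\frac{2^n}{1-\lambda}\Big)^s\I_{B_n}(z_n^{\pi_n})^{-s}.
$$
Multiply by $\I_{\{\tau=n\}}z_n^\mu$, take expectations and sum over $n$. By \eqref{eq:Z1} and \eqref{eq:patch}, the result is at most the left-hand side of \eqref{eq:eta}. This proves \eqref{eq:goal}.

\medskip\noindent{\em Step 6: conclusion.}
If $\rho$ locally dominates $\mu$, then the left-hand side of \eqref{eq:goal} is the expectation in (ii). The tail bound follows by taking for $\tau$ the first $n$ with $r_n(\nu)\ge\theta(n)+t$.

For (i), take any $s\le1/(2L+1)$. We may assume $d_n(\mu,\rho)<\infty$, so that $\mu\ll\rho$ on $\F_n$. Jensen's inequality and \eqref{eq:goal} with $\tau\equiv n$ give
$$
 \E_\mu r_n(\nu)\le\frac1s\log\E_\mu(z_n^\nu)^{-s}
 \le\theta(n)-\frac1{2L}+\frac1s\log\frac1{1-s}
 \le\theta(n)-\frac1{2L}+\frac1{1-s}\le\theta(n)+1 .
$$
Now (i) follows from \eqref{eq:chain}.
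\end{proof}

When $\C$ is compact, the term $\theta$ can be removed by passing to a limit of priors.

\begin{corollary}\label{c:compact}
Let $\X$ be a Polish space and let $\C$ be compact in the topology of weak convergence. For every $\rho\in\PP$ there is a Borel probability measure $W$ on $\C$ such that $\nu:=\int\mu\,dW(\mu)$ satisfies
$$
 d_n(\mu,\nu)\le d_n(\mu,\rho)+1\qquad\text{for all }\mu\in\C,\ n\in\N.
$$
\end{corollary}
\begin{proof}
Let $W_k$ be the prior given by Theorem~\ref{th:main}(i) for $\theta(n)=\max(n-k,0)$. Since $\C$ is compact and metrizable, a subsequence of $(W_k)$ converges weakly to some $W$. For every bounded continuous function $f$ on $\X^\infty$ the map $\mu\mapsto\int f\,d\mu$ is continuous. Hence the corresponding mixtures converge weakly to $\nu$, and so do their marginals. It remains to use the weak lower semicontinuity of KL divergence on Polish spaces \cite{Posner}.
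\end{proof}

\section{Decision-theoretic interpretations}\label{s:dec}

\noindent{\bf Complete class.}
Theorem~\ref{th:main} shows that mixtures form an essentially complete class on every scale on which the loss may grow. The main theorem of \cite{R17} is the case of finite $\X$ and $a_n=n$ in the next statement.

\begin{corollary}
Let $\X$ and $\C$ be arbitrary, let $0<a_n\to\infty$, and put $D^a(\mu,\rho):=\limsup_nd_n(\mu,\rho)/a_n$. For every $\rho$ there is a mixture $\nu$ with $D^a(\mu,\nu)\le D^a(\mu,\rho)$ for all $\mu\in\C$. Moreover, $\inf_\rho\sup_{\mu\in\C}D^a(\mu,\rho)$ is attained by a mixture.
\end{corollary}
\begin{proof}
For the first statement take $\theta(n)=\sqrt{a_n}$. For the second, apply the first to a sequence of predictors approaching the infimum, obtaining mixtures $\nu_j$. By \eqref{eq:dom}, $\sum_j2^{-j}\nu_j$ is as good as each of them.
\end{proof}

\noindent{\bf Minimax.}
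For the rest of this section $\X$ is finite, so $\PP$ is compact and metrizable under weak convergence. As in \cite{R17,R20}, a randomized strategy of the opponent is a Borel probability measure $W$ on $\PP$ concentrated on a Borel subset of $\C$. The \emph{lower value} of the game is
$$
 \underline V_\C:=\sup_W\inf_{\rho\in\PP}\int D(\mu,\rho)\,dW(\mu).
$$
Exchanging the supremum and the infimum gives $V_\C$, so $\underline V_\C\le V_\C$. Recall that a non-empty set is \emph{analytic} if it is a continuous image of $\N^\N$, and that all Borel sets are analytic \cite{Kechris}.

\begin{theorem}\label{th:minimax}
Let $\X$ be finite.
\begin{itemize}
\item[(i)] If $\C$ is analytic, then $\underline V_\C=V_\C$.
\item[(ii)] For $\X=\{0,1\}$ there is a set $\C$ with $\underline V_\C=0$ and $V_\C=\log2$.
\item[(iii)] For $\X=\{0,1\}$ there is a compact set $\C$ for which the supremum defining $\underline V_\C$ is not attained.
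\end{itemize}
\end{theorem}

The proof of (i) follows the Cantor-set construction of measures of large packing dimension (cf.\ \cite{Cutler,JP}), with channel capacity in place of the number of disjoint balls.

\begin{proof}
(i) Set $V_\emptyset:=0$. Mixing nearly optimal predictors and using \eqref{eq:dom}, we get
\begin{equation}\label{eq:stable}
 V_{\bigcup_iA_i}=\sup_iV_{A_i}\qquad\text{for any countable family of sets }A_i\subset\PP.
\end{equation}
For a probability vector $p$ let
$$
 I_n(p;\mu_1,\dots,\mu_m):=\min_{\rho\in\PP}\sum_ip_id_n(\mu_i,\rho)=H_n\Big(\sum_ip_i\mu_i\Big)-\sum_ip_iH_n(\mu_i),
$$
where $H_n$ is the entropy of the first $n$ symbols. This is a continuous function of $\mu_1,\dots,\mu_m$. The redundancy--capacity theorem (see \cite[Section~13.1]{CT}) states that $\max_pI_n(p;\mu_1,\dots,\mu_m)=\min_\rho\max_id_n(\mu_i,\rho)$.

We first show that if $V_A>\gamma\ge0$, then for infinitely many $n$
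\begin{equation}\label{eq:cap}
 I_n(p;\mu_1,\dots,\mu_m)>\gamma n\quad\text{for some $m$, some $p$ and some }\mu_1,\dots,\mu_m\in A.
\end{equation}
Suppose that for every large $n$ there were a predictor $\rho_n$ with $d_n(\mu,\rho_n)\le\gamma n$ for all $\mu\in A$. Mixing these with weights proportional to $n^{-2}$ would give $V_A\le\gamma$. So, for infinitely many $n$, the compact sets $\{\rho:d_n(\mu,\rho)\le\gamma n\}$, $\mu\in A$, have empty intersection. Then finitely many of them have empty intersection, and \eqref{eq:cap} follows from the redundancy--capacity theorem.

We may assume $V_\C>0$. Fix $0\le\gamma<V_\C$ and a continuous surjection $f:\N^\N\to\C$. For a finite word $u$ over $\N$, let $|u|$ be its length and $[u]\subset\N^\N$ the set of its infinite extensions. Call $u$ \emph{large} if $V_{f([u])}>\gamma$; the empty word is large. Let $F$ be the set of sequences all of whose prefixes are large. Its complement is a countable union of sets $[u']$ with $u'$ not large. By \eqref{eq:stable}, therefore, $V_{f([u]\cap F)}>\gamma$ for every large $u$.

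For each large $u$, use \eqref{eq:cap} to choose $n_u>|u|$, points $y_1,\dots,y_m\in[u]\cap F$ and a vector $p$ with $I_{n_u}(p;f(y_1),\dots,f(y_m))>\gamma n_u$. By continuity, the points $y_i$ have prefixes $u_i$, longer than $u$, such that this inequality persists when each $y_i$ is replaced by any point of $[u_i]$. The words $u_i$ are large, and
\begin{equation}\label{eq:node}
 \sum_ip_i\inf_{y\in[u_i]}d_{n_u}(f(y),\rho)\ge\gamma n_u\qquad\text{for all }\rho\in\PP.
\end{equation}

Let $U_0,U_1,\dots$ be the Markov chain that starts from the empty word and moves from $u$ to $u_i$ with probability $p_i$. The words $U_k$ are prefixes of a random sequence $y$. Let $W$ be the law of $\mu:=f(y)$. Each word has finitely many successors, so $y$ ranges over a compact set and $W$ is concentrated on a compact subset of $\C$.

Take any predictor $\rho$, and let $\rho'$ be the average of $\rho$ and the uniform i.i.d.\ measure. By \eqref{eq:dom}, $D(\mu,\rho')\le D(\mu,\rho)$, and the random variables $\xi_k:=d_{n_{U_k}}(\mu,\rho')/n_{U_k}$ are at most $\log(2|\X|)$. Conditioning on $U_k$ and using \eqref{eq:node}, we see that each $\xi_k$ has mean at least $\gamma$. By Fatou's lemma for bounded sequences, so does $\limsup_k\xi_k$. Since $n_{U_k}>k$, we have $D(\mu,\rho')\ge\limsup_k\xi_k$. Thus $\int D(\mu,\rho)\,dW(\mu)\ge\gamma$ for all $\rho$, and (i) follows.

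(ii) Every uncountable Borel subset of $\{0,1\}^\infty$ contains a non-empty perfect set. There is a set $S$, called a Bernstein set, such that neither $S$ nor its complement contains one \cite{Kechris}. Let $\C$ consist of the Dirac measures $\delta_x$, $x\in S$. The map $x\mapsto\delta_x$ is continuous, so every Borel subset of $\C$ is countable. Thus every $W$ is discrete, its own mixture has loss $D=0$ with $W$-probability $1$, and $\underline V_\C=0$.

Suppose that $D(\delta_x,\rho)<\gamma<\log2$ for some $\rho$ and all $x\in S$. Then $S$ is covered by the closed sets $\{x:\rho(x_{1..n})\ge e^{-\gamma n}\text{ for all }n\ge k\}$, $k\in\N$. The $k$th set has at most $e^{\gamma n}$ prefixes of each length $n\ge k$, so it is null under the fair-coin measure. The complement of their union is then an uncountable Borel set disjoint from $S$, which is impossible. Hence $V_\C\ge\log2$, and the fair-coin predictor gives equality.

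(iii) For $j\ge2$, let $S_j$ be the set of sequences that begin with $0^j1$ and have $0$ in all positions divisible by $j$. Let $\C$ consist of the Dirac measures on the compact set $\{0^\infty\}\cup\bigcup_jS_j$. The measure $\rho_j$ that tosses a fair coin in the free positions of $S_j$ has loss $(1-1/j)\log2$ on every point of $S_j$. Any predictor suffers at least this loss on the point of $S_j$ that takes its less probable symbol in every free position. So $\underline V_\C=V_\C=\log2$, by (i). On the other hand, a combination $\rho$ of $\delta_{0^\infty}$ and all the $\rho_j$, with positive weights, has $D(\mu,\rho)<\log2$ for every $\mu\in\C$. Hence $\int D(\mu,\rho)\,dW(\mu)<\log2$ for every $W$.
\end{proof}

\section{Examples}\label{s:ex}

Two examples show that Theorem~\ref{th:main} is sharp. In both, $\X=\{0,1\}$ and $\rho$ gives positive probability to every word. The set $\C$ is at most countable, so allowing non-discrete priors would change nothing.

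\medskip\noindent{\bf Sliding windows.}
In the first example the opening symbols locate the true measure within a window of candidates, and these candidates are then eliminated one at a time.

\begin{proposition}\label{p:sharp}
Let $\phi:(0,\infty)\to\mathbb R$ be convex and decreasing, with $\phi(0):=\phi(0+)$, and let $c<\int_0^1\phi(u)\,du$. There are a finite set $\C$, a predictor $\rho$ and a number $N$ such that every mixture $\nu$ over $\C$ satisfies
$$
 \max_{\mu\in\C}\max_{n\le N}\E_\mu\,\phi\Big(\frac{\nu(x_{1..n})}{\rho(x_{1..n})}\Big)>c .
$$
\end{proposition}
\begin{proof}
Take integers $m\le M=2^b$ and a number $q\in(0,1)$, and identify $1,\dots,M$ with the binary words of length $b$. For $t\in T:=\{m,\dots,M\}$, let $\mu_t$ be uniform on the $m$ sequences $j\,1^t0^\infty$ with $t-m<j\le t$. Let $\C:=\{\mu_t:t\in T\}$ and $N:=b+M$. Under $\rho$ the symbols are independent; the first $b$ are fair, and each later one equals $1$ with probability $q$.

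Let $\nu=\sum_{t\in T}w_t\mu_t$, and put $w_t:=0$ for $t>M$. Under $\mu_t$, the first $b+t$ symbols form the word $x^{t,k}:=j\,1^t$, where $j=t-m+k$ and $k$ is uniform on $\{1,\dots,m\}$. This word has probability $1/m$ under $\mu_{t'}$ if $t\le t'\le t+k-1$, and probability $0$ under the other measures in $\C$. Also $\rho(x^{t,k})\ge q^M/M$. Hence, for each $k$,
$$
 \frac1{|T|}\sum_{t\in T}\frac{\nu(x^{t,k})}{\rho(x^{t,k})}
 \le\frac{M}{|T|\,q^Mm}\sum_{t\in T}(w_t+\dots+w_{t+k-1})\le\frac{\beta k}m,
 \qquad\text{where }\beta:=\frac M{|T|\,q^M}.
$$
Since $\phi$ is convex and decreasing,
$$
 \frac1{|T|}\sum_{t\in T}\E_{\mu_t}\phi\Big(\frac{\nu(x_{1..b+t})}{\rho(x_{1..b+t})}\Big)\ge\frac1m\sum_{k=1}^m\phi\Big(\frac{\beta k}m\Big).
$$
Choose $m$ so that $\frac1m\sum_k\phi(k/m)>c$. Then take $M$ large, and finally $q$ close to $1$. This makes $\beta$ so close to $1$ that the right-hand side exceeds $c$.
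\end{proof}

Take a function $\theta$ that vanishes on $\{1,\dots,N\}$. The choice $\phi(u)=-\log u$ shows that the constant $1$ cannot be lowered in Theorem~\ref{th:main}(i) or in Corollary~\ref{c:compact}. Together with that corollary, it gives the exact value
$$
 \sup_{\C,\rho}\ \inf_\nu\ \sup_{\mu\in\C,\ n\in\N}\big(d_n(\mu,\nu)-d_n(\mu,\rho)\big)=1,
$$
where $\C$ ranges over finite sets, $\rho$ over predictors that are positive on all words, and $\nu$ over mixtures. The choice $\phi(u)=u^{-s}$ shows that the constant $1/(1-s)$ in Theorem~\ref{th:main}(ii) is the best possible. The choice $\phi(u)=1/u$ shows that no finite constant works for $s=1$.

\medskip\noindent{\bf Eventually zero sequences.}
The second example is Ryabko's lower bound \cite{R19}, which we recall for completeness. Let $\C$ consist of the Dirac measures on sequences with finitely many ones, and let $\rho$ be the fair-coin measure. For every mixture $\nu$, the probability $\epsilon_n:=\nu(x_n=1)$ tends to $0$. One of the $2^{n-1}$ words of length $n$ that end in $1$ has $\nu$-probability at most $2^{1-n}\epsilon_n$, and some measure in $\C$ gives this word probability $1$. Therefore
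$$
 \sup_{\mu\in\C}\big(d_n(\mu,\nu)-d_n(\mu,\rho)\big)\ge-\log(2\epsilon_n)\to\infty .
$$
Thus, for a non-negative function $\theta$, the conclusion of Theorem~\ref{th:main}(i) holds for all $\C$ and $\rho$ if and only if $\theta(n)\to\infty$. By Jensen's inequality the same is true of part (ii).

\section{Discussion}

A regret of order $\log n$ is negligible when the loss grows linearly, but in regular parametric models it is of the order of the loss itself. Theorem~\ref{th:main} removes this reservation about Bayesian prediction. Any bound on the cumulative loss that some predictor achieves on $\C$ is achieved by a discrete prior, up to a term that grows as slowly as one wishes. This also answers the question about rates of convergence with which \cite{R17} ends.

Several questions remain. The prior is obtained from compactness and a variational principle, so the proof gives no algorithm for a general $\C$. The constant $1$ is sharp as a bound valid for all horizons, and we have not determined the best constant for a given finite horizon. Theorem~\ref{th:minimax} uses the finiteness of the alphabet, both for compactness and to bound the average loss. Finally, all our results concern log loss, and we do not know which of them carry over to other losses.

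\end{document}
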